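\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{notations*}{Notations}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\meas}{\operatorname{meas}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Gaps between sign changes of $S(t)$]
{On the gaps between sign changes of the argument of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how long $S(t)=\pi^{-1}\arg\zeta(1/2+it)$ can keep one sign. We prove
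unconditionally that $[T,2T]$ contains an interval of length
$(2/\pi+o(1))\log\log\log T$ free of sign changes. Under the Riemann Hypothesis
this is the asymptotic size of the largest gap. We also determine,
unconditionally, how rare long gaps are: the triple logarithm of the reciprocal
frequency of gaps of length $h$ is $\pi h/2+\log\log\log\log T+O(1)$. The main
tool is an approximation formula for $S(t)$ in which the phases of the small
primes may be prescribed.
\end{abstract}

\maketitle

\section{\textbf{Introduction and the main theorem}}

This paper is concerned with the sign of the function
\[
S(t)=\frac1\pi\arg\zeta(1/2+it).
\]
The argument is obtained by continuous variation along the segments joining $2$,
$2+it$ and $1/2+it$. At the ordinate of a zero we take the limit from the right.
Let $N(t)$ count the zeros of $\zeta(s)$ with ordinates in $(0,t]$, and let
$\theta(t)=\arg\Gamma(1/4+it/2)-(t/2)\log\pi$. Then
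\begin{equation}\label{RvM}
N(t)=\theta(t)/\pi+1+S(t).
\end{equation}
Thus the sign of $S(t)$ tells us whether the zeros are ahead of or behind their
expected positions.

Sign changes of $S(t)$ are very frequent. Selberg \cite{Se} proved that there are
at least $T(\log T)^{1/3-\e}$ of them in $[0,T]$, and Ghosh \cite{Gh} raised the
exponent to $1-\e$. Further results are due to Tsang \cite{Ts1} and Karatsuba
\cite{Ka}; see also Ivi\'c and Korolev \cite{IK}. In particular, the average gap
between consecutive sign changes is at most $(\log T)^{-1+\e}$.

The problem of the size of the individual gaps was taken up by Mueller \cite{Mu}.
Under the Riemann Hypothesis they cannot be long. Indeed, Korolev \cite{Ko}
obtained conditional lower bounds for the maxima of $|\zeta(1/2+it)|$ and of
$\pm S(t)$ on every segment of length $C\log\log\log T$. In the opposite
direction, we do not know of any earlier proof, conditional or not, that the gaps
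are unbounded. The known results on large values of $S(t)$, such as those of
Tsang \cite{Ts2} and Dobner \cite{Do}, do not control its sign throughout an
interval.

Our aim is to find the asymptotic size of the largest gap and the frequency of
the long gaps. For this purpose we prove a formula for $S(t)$ which holds at
every point of suitable intervals.

\begin{notations*}
The number $T$ is always sufficiently large. We write $\log_j$ for the $j$-fold
iterated logarithm and put $L=\log_2T$. As usual $s=\s+it$, the letter $p$ denotes
a prime, $\Lambda(n)$ is the von Mangoldt function, and $d(n)$ is the divisor
function. The Lebesgue measure is denoted by $\meas$, and
\[
\widehat f(\xi)=\int_{\RR}f(u)e^{-i\xi u}\,du .
\]
All implied constants are absolute unless otherwise stated. The letters $c$ and
$C$ denote absolute positive constants which may change from line to line. We say
that $S$ \emph{keeps its sign} on an interval if $S\ge0$ throughout it or $S\le0$
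throughout it.
\end{notations*}

Our main theorem reads as follows. It does not assume any hypothesis on the
zeros.

\begin{theorem}\label{Main}
Let $L\le y\le(\log T)^{1/5}$, and let $z_p$ $(p\le y)$ be complex numbers with
$|z_p|\le1$. Then there is a set of $t\in[5T/4,7T/4]$, of measure at least
$Te^{-Cy}$, on which
\begin{equation}\label{MF}
\pi S(t+u)=\Im\sum_{p\le y}\frac{z_p}{p^{1/2+iu}}+O(L^2)
\qquad\text{for all } |u|\le L .
\end{equation}
\end{theorem}

What matters here is that the error term does not grow with $y$. The moment
estimates of Selberg and Tsang show that $S(t)$ is within $O(V)$ of a sum over
primes outside a set of measure $Te^{-cV}$. This says nothing about a set of
measure $Te^{-Cy}$ unless $V\gg y$, whereas the main term of \eqref{MF} is only
$O(\sqrt y)$. We avoid the difficulty by removing the Euler factors with $p\le y$
from $\zeta(s)$. The remaining function has an approximate functional equation
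whose Dirichlet polynomials involve no small prime, so their mean values are
unaffected when the small primes are fixed.

\begin{remark}
Two ingredients of the proof are familiar. We fix the small primes by a weight
$|R(t)|^2$, as in the resonance method of Soundararajan \cite{So}. We control the
logarithm by a mollified mean square slightly to the right of the critical line,
as in Selberg \cite{Se} and in Radziwi{\l}{\l} and Soundararajan \cite{RS}.
\end{remark}

\section{\textbf{Applications of the main theorem}}

We apply Theorem \ref{Main} to three questions:
\begin{itemize}
\item[1.] the largest gap between sign changes of $S(t)$,
\item[2.] the frequency of long gaps,
\item[3.] the possible shapes of the graph of $S(t)$.
\end{itemize}

\subsection{\textbf{The largest gap between sign changes}}\mbox{}

Put
\[
\G(T,h)=\{t\in[T,2T]\mid S \text{ keeps its sign on }[t,t+h]\},
\]
and let $G(T)$ be the supremum of those $h$ for which $\G(T,h)$ is not empty.

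\begin{theorem}\label{Max}
Unconditionally, we have
\begin{equation}\label{MaxL}
G(T)\ge\frac2\pi(\log_3T-\log_4T)-C .
\end{equation}
If the Riemann Hypothesis is true, then
\begin{equation}\label{MaxU}
G(T)\le\frac2\pi\log_3T+C,
\end{equation}
and hence $G(T)\sim\frac2\pi\log\log\log T$.
\end{theorem}

The new part of this theorem is \eqref{MaxL}. The proof of \eqref{MaxU} follows
Korolev \cite{Ko}, who used a kernel of the type $\exp(-A\cosh u)$ in Selberg's
convolution formula. We include it to show that the constant $2/\pi$ is sharp.

The theorem has a consequence for Gram's law. Define the Gram points by
$\theta(g_n)=n\pi$. By \eqref{RvM} we have $S(g_n)=N(g_n)-n-1$, and Gram's law in
its original form predicts that this integer is zero.

\begin{corollary}\label{Gram}
The longest run of consecutive Gram points in $[T,2T]$ with $N(g_n)>n+1$ has at
least
\[
\Big(\frac1{\pi^2}+o(1)\Big)\log T\,\log\log\log T
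\]
terms. Under the Riemann Hypothesis this is its asymptotic length. The same holds
for runs with $N(g_n)<n+1$.
\end{corollary}

To see this, recall that $g_{n+1}-g_n\sim2\pi/\log T$. The lower bound follows
because Theorem \ref{Shape} below gives subintervals of $[T,2T]$, of the length in
\eqref{MaxL}, on which $S>0$, and others on which $S<0$. For the upper bound, note
that $S(g_n)-1\le S(t)\le S(g_{n+1})+1$ on $[g_n,g_{n+1}]$. Hence $S$ keeps its
sign along a run, and \eqref{MaxU} applies.

\subsection{\textbf{The frequency of long gaps}}\mbox{}

For the measure of $\G(T,h)$ we can prove bounds in both directions without the
Riemann Hypothesis.

\begin{theorem}\label{Freq}
There are absolute positive constants $c_1$, $c_2$, $C$ such that
\[
\exp\Big(-L^{c_2e^{\pi h/2}}\Big)\le\frac1T\meas\G(T,h)\le
\exp\Big(-L^{c_1e^{\pi h/2}}\Big)
\]
for $5\le h\le\frac2\pi(\log_3T-\log_4T)-C$. Equivalently, in this range,
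\[
\log_3\frac{T}{\meas\G(T,h)}=\frac{\pi h}2+\log_4T+O(1).
\]
\end{theorem}

The frequency therefore decays triple exponentially in $h$, at the rate $\pi/2$.
The term $\log_4T$ arises from the rapid oscillations of $S(t)$, which the small
primes have to overcome. This suggests that \eqref{MaxL}, rather than
\eqref{MaxU}, is correct to within $O(1)$, but we do not prove that.

\subsection{\textbf{On the shape of the graph of $S(t)$}}\mbox{}

The lower bounds above are special cases of a universality property of $S(t)$.

\begin{theorem}\label{Shape}
There is an absolute constant $C_0\ge20$ with the following property. Let
$V\ge L^3$ and $H\ge1$, and suppose that
\[
y:=V^{C_0e^{\pi H}}\le(\log T)^{1/5}.
\]
Let $g:[-H,H]\to[-1,1]$ satisfy $|g(u)-g(v)|\le|u-v|$. Then
\[
\sup_{|u|\le H}\Big|\frac{S(t+u)}V-g(u)\Big|\ll\frac1{\log V}
\]
for a set of $t\in[5T/4,7T/4]$ of measure at least $Te^{-Cy}$.
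\end{theorem}

This theorem is unconditional. As in the work of Voronin \cite{Vo} and Bagchi
\cite{Ba} to the right of the critical line, duality reduces the choice of the
phases to a question on entire functions of exponential type. We need a
quantitative answer to that question, and it is there that the constant $\pi$
appears.

\section{\textbf{Proof of Theorem \ref{Main}}}

We shall use the mean value theorem of Montgomery and Vaughan \cite{MV}: for any
interval $I$,
\begin{equation}\label{MVT}
\int_I\Big|\sum_na_nn^{-it}\Big|^2dt=\sum_n|a_n|^2\big(|I|+O(n)\big).
\end{equation}
In this section $L\le y\le(\log T)^{1/5}$ and $\delta=100L/\log T$. A star on a sum
restricts it to integers with no prime factor $\le y$. We define
\[
F(s)=\zeta(s)\prod_{p\le y}(1-p^{-s}),\qquad
M(s)=\sideset{}{^*}\sum_{n\le T^{1/10}}\frac{\mu(n)}{n^s}.
\]
We also put
\[
\omega(x)=\frac1{2\pi i}\int_{(2)}x^{-z}e^{z^2}\frac{dz}z
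=\frac1{2\sqrt\pi}\int_{\log x}^\infty e^{-v^2/4}\,dv,
\]
so that $0\le\omega(x)=1-\omega(1/x)\le e^{-(\log x)^2/4}$ for $x\ge1$. Finally,
let
\[
D_1(s)=\sideset{}{^*}\sum_{n\le T^{3/5}}\frac{\omega(n/\sqrt T)}{n^s},\qquad
D_2(s)=\sideset{}{^*}\sum_{n\le T^{3/5}}\frac1{n^s}.
\]

\begin{lemma}\label{AFE}
Let $s=1/2+\alpha+i\tau$ with $|\alpha|\le4\delta$ and $T\le\tau\le2T$. Then
\[
F(s)-D_1(s)\ll\frac{\log T}{T^{\alpha}}\int_{\RR}
\Big|D_2\Big(\frac12-\alpha+\frac1{\log T}+i(\tau+v)\Big)\Big|e^{-v^2}dv+\frac1T .
\]
\end{lemma}

\begin{proof}
By the decay of $\omega$, we have
\[
\frac1{2\pi i}\int_{(2)}F(s+z)T^{z/2}e^{z^2}\frac{dz}z=D_1(s)+O(1/T).
\]
Move the line of integration to $\Re z=-30$. The pole at $z=0$ gives $F(s)$, and
the pole at $z=1-s$ gives $O(1/T)$. Write the functional equation as
$\zeta(w)=\chi(w)\zeta(1-w)$. Then
\[
F(w)=\Psi(w)F(1-w),\qquad
\Psi(w)=\chi(w)\prod_{p\le y}\frac{1-p^{-w}}{1-p^{w-1}} .
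\]
The function $\Psi$ is holomorphic for $\Re w<1$, and
$\chi(w)\ll(|\Im w|+2)^{1/2-\Re w}$ for $-31\le\Re w\le3/4$.

Take $w=s+z$. On the line $\Re z=-30$ the product over $p$ is at most
$e^{O(y)}=T^{o(1)}$, and $F(1-w)$ is an absolutely convergent Dirichlet series.
Its terms with $n>T^{3/5}$ contribute at most
\[
T^{30+o(1)}\,T^{-15}\,(T^{3/5})^{-59/2}\ll1/T .
\]
The other terms form $D_2(1-w)$. For these we move the line back to
$\Re z=-1/\log T$, crossing no pole. On this line the points $w$ and
$1-\overline w$ differ by $O(\delta)$, and hence
\[
\Big|\prod_{p\le y}\frac{1-p^{-w}}{1-p^{w-1}}\Big|
=\prod_{p\le y}\Big|\frac{1-p^{-w}}{1-p^{-(1-\overline w)}}\Big|
=\exp\Big(O\Big(\delta\sum_{p\le y}\log p\Big)\Big)\ll1 .
\]
Thus $\Psi(w)\ll T^{-\alpha}$ when $|\Im z|\le\log T$, and the rest of the line
contributes $O(1/T)$. The lemma follows from $|1/z|\le\log T$ and
$|D_2(1-w)|=|D_2(1-\overline w)|$.
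\end{proof}

Suppose for the moment that $|z_p|=1$ for all $p\le y$. Put $m=\lceil y^3\rceil$
and
\[
R(t)=\prod_{p\le y}\Big(\frac{1+\overline{z_p}\,p^{-it}}2\Big)^m=\sum_nr_nn^{-it}.
\]
Then $|R(t)|\le1$. The coefficients $r_n$ are supported on integers
$n\le\exp(3y^4)\le T^{1/10}$ composed of primes $\le y$, and
\begin{equation}\label{norm}
\mathcal N:=\sum_n|r_n|^2=\bigg(\binom{2m}m4^{-m}\bigg)^{\pi(y)}
\ge(2m+1)^{-\pi(y)}\ge e^{-Cy}.
\end{equation}
By \eqref{MVT}, the integral of $|R|^2$ over $[5T/4,7T/4]$ is
$(1/2+o(1))T\mathcal N$. Let $\PP$ be the probability measure on this interval
with density proportional to $|R(t)|^2$, and let $\EE$ be the corresponding
expectation.

An integer factors in only one way into a part composed of primes $\le y$ and a
part composed of primes $>y$. Therefore \eqref{MVT} gives
\begin{equation}\label{indep}
\EE\,\Big|\sideset{}{^*}\sum_{n\le T^{7/10}}a_nn^{-it}\Big|^2\ll\sum_n|a_n|^2
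\end{equation}
for all complex numbers $a_n$.

\begin{lemma}\label{Good}
For $t$ in a set of $\PP$-measure $1-o(1)$, the following inequalities hold for
all $s$ with $|\Im s-t|\le2L$:
\begin{align}
|F(s)M(s)-1|&\le1/2&&\text{if } \Re s\ge1/2+2\delta,\label{G1}\\
|F(s)|+|M(s)|&\le(\log T)^C&&\text{if } \Re s\ge1/2-3\delta.\label{G2}
\end{align}
\end{lemma}

\begin{proof}
Let $|v|\le\log T$ and $s=1/2+\delta+i(t+v)$. The $n$-th coefficient of $D_1M-1$
is $O(T^{-2})$ for $n\le T^{1/10}$, and is at most $d(n)$ in modulus for larger
$n$. Hence \eqref{indep} gives
\[
\EE|D_1(s)M(s)-1|^2\ll T^{-\delta/5}\sum_{n\le T}\frac{d(n)^2}n\ll(\log T)^{-16}.
\]
Next multiply the value of $D_2$ occurring in Lemma \ref{AFE} by $M(s)$. The
coefficient of $n^{-it}$ in this product is at most $d(n)n^{-1/2}T^{3\delta/5}$ in
modulus. By Lemma \ref{AFE}, the Cauchy--Schwarz inequality and \eqref{indep},
\[
\EE|(F(s)-D_1(s))M(s)|^2\ll T^{-4\delta/5}(\log T)^6\ll(\log T)^{-16}.
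\]
In the same way $\EE(|F(s)|^2+|M(s)|^2)\le(\log T)^C$ for
$s=1/2-4\delta+i(t+v)$. By Markov's inequality, on a set of $\PP$-measure $1-o(1)$
we have
\begin{equation}\label{lines}
\begin{aligned}
\int_{|v|\le\log T}\big|(FM-1)(\tfrac12+\delta+i(t+v))\big|\,dv&\le(\log T)^{-6},\\
\int_{|v|\le\log T}(|F|+|M|)(\tfrac12-4\delta+i(t+v))\,dv&\le(\log T)^C.
\end{aligned}
\end{equation}

Fix such a $t$. For $\Re s\ge3/2$ both $F(s)$ and $M(s)$ equal $1+O(y^{-1/2})$, so
we may suppose that $\Re s\le3/2$. Let $\Phi=FM-1$ and $\s_0=1/2+\delta$, or let
$\Phi\in\{F,M\}$ and $\s_0=1/2-4\delta$. For $\Re s\ge\s_0+\delta$, the residue
theorem gives
\[
\Phi(s)=\frac1{2\pi i}\Big(\int_{(2)}-\int_{(\s_0)}\Big)
\Phi(w)\frac{e^{(w-s)^2}}{w-s}\,dw+O(1/T),
\]
where the error term accounts for the pole at $w=1$. On these lines we have
$\Phi(w)\ll(T+|\Im w|)^2$, so the range $|\Im w-t|>\log T$ contributes $O(1/T)$.
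Therefore
\[
\Phi(s)\ll\sup_{\Re w=2}|\Phi(w)|
+\frac1\delta\int_{|v|\le\log T}|\Phi(\s_0+i(t+v))|\,dv+\frac1T .
\]
Together with \eqref{lines}, this proves \eqref{G1} and \eqref{G2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We first reduce to the case $|z_p|=1$. Take independent random variables $Z_p$ on
the unit circle with means $z_p$, and put
$\Delta(u)=\sum_{p\le y}(Z_p-z_p)p^{-1/2-iu}$. The mean squares of $\Delta(u)$ and
$\Delta'(u)$ are $O((\log y)^2)=O(L^2)$. Since
\[
\sup_{|u|\le L}|\Delta(u)|\le|\Delta(0)|+\int_{-L}^L|\Delta'(u)|\,du,
\]
this supremum is $O(L^2)$ for some choice of the $Z_p$. We may thus replace $z_p$
by $Z_p$.

If $|p^{-it}-z_p|>y^{-1/2}$ for some $p\le y$, then
$|R(t)|^2\le(1-1/(4y))^m\le e^{-y^2/4}$. By \eqref{norm}, this happens with
probability $o(1)$. Let $\mathcal T$ be the set of $t$ which satisfy the conclusion
of Lemma \ref{Good} and also
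\begin{equation}\label{close}
|p^{-it}-z_p|\le y^{-1/2}\qquad(p\le y).
\end{equation}
Then $\PP(\mathcal T)=1-o(1)$. Since $|R|\le1$, it follows that
$\meas\mathcal T\ge T\mathcal N/4\ge Te^{-Cy}$.

Let $t\in\mathcal T$, and let $\tau$ be a point with $|\tau-t|\le L+1$ which is not
the ordinate of a zero. We estimate the variation of $\arg F$ from $2+i\tau$ to
$1/2+i\tau$. In the region of \eqref{G1}, the function $\log|F|$ is harmonic and,
by \eqref{G1} and \eqref{G2}, is $O(L)$ in absolute value. The gradient estimate
for harmonic functions, on a disc of radius $(\s-1/2)/3$, gives
\[
\frac{F'}F(\s+i\tau)\ll\frac L{\s-1/2}\qquad(1/2+3\delta\le\s\le2).
\]
Hence $\arg F(s_0)\ll L\log(1/\delta)\ll L^2$ at $s_0=1/2+3\delta+i\tau$.

On the remaining segment we use Backlund's argument. Choose a real $\varphi$ with
$e^{i\varphi}F(s_0)>0$, and consider the holomorphic function
\[
w\mapsto e^{i\varphi}F(s_0+w)+\overline{e^{i\varphi}F(s_0+\overline w)}.
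\]
It is at least $(\log T)^{-C}$ at $w=0$, and at most $(\log T)^C$ in modulus for
$|w|\le6\delta$. By Jensen's formula it has $O(L)$ zeros in $|w|\le3\delta$. So
$\Re(e^{i\varphi}F)$ vanishes $O(L)$ times between $s_0$ and $1/2+i\tau$, and
$\arg F$ changes by $O(L)$ there. Consequently
\[
\pi S(\tau)=-\sum_{p\le y}\Im\log(1-p^{-1/2-i\tau})+O(L^2)
=\Im\sum_{p\le y}\frac1{p^{1/2+i\tau}}+O(L^2).
\]
By right continuity this holds at every $\tau=t+u$ with $|u|\le L$. Finally, by
\eqref{close}, replacing $p^{-it}$ by $z_p$ changes the last sum by $O(1)$. This
proves \eqref{MF}.
\end{proof}

\section{\textbf{Proof of Theorem \ref{Shape}}}

It remains to choose the numbers $z_p$. This is done by the next proposition.

\begin{proposition}\label{Approx}
There is an absolute constant $C_0\ge20$ with the following property. Let $V$ be
large, $1\le H\le\log V$ and $y=V^{C_0e^{\pi H}}$. For every $g$ as in Theorem
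\ref{Shape} there are complex numbers $z_p$ with $|z_p|\le1$ such that
\[
\sup_{|u|\le H}\Big|\frac1\pi\Im\sum_{p\le y}\frac{z_p}{p^{1/2+iu}}-Vg(u)\Big|
\ll\frac V{\log V}.
\]
\end{proposition}

\begin{proof}
Put $\lambda=\log V$ and $U=\log y=C_0\lambda e^{\pi H}$. As the $z_p$ vary, the
functions $\pi^{-1}\Im\sum_{p\le y}z_pp^{-1/2-iu}$ form a compact convex subset of
the real space $C[-H,H]$. By the Hahn--Banach theorem, the distance from $Vg$ to
this set is
\[
\sup_\nu\Big(V\int g\,d\nu-\frac1\pi\sum_{p\le y}\frac{|f(\log p)|}{\sqrt p}\Big),
\qquad f(z)=\int e^{-izu}\,d\nu(u),
\]
where $\nu$ runs over the real measures on $[-H,H]$ of total variation at most $1$.
Thus it is enough to prove that $\int g\,d\nu\ll1/\lambda$ whenever
\begin{equation}\label{small}
\sum_{p\le y}\frac{|f(\log p)|}{\sqrt p}\le\pi V .
\end{equation}
The function $f$ is entire with $|f(z)|\le e^{H|\Im z|}$. For real $\xi$ we have
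$|f(-\xi)|=|f(\xi)|$ and $|f''(\xi)|\le H^2$.

We begin by passing from primes to integrals. Let $j$ be an integer with
$10\lambda\le j\le U-1$. Divide $[j,j+1)$ into $\lceil e^{j/3}\rceil$ intervals
$\mathcal J$ of equal length $\ell$. By Ingham's theorem \cite{Ing}, the prime
number theorem holds in $[x,x+\Delta]$ for $x^{5/8+\e}\le\Delta\le x$. So each
third of $\mathcal J$ contains $\gg\ell e^j/j$ of the numbers $\log p$. In each of
the two outer thirds choose the point $\log p$ at which $|f|$ is least. Linear
interpolation at these two points gives
\[
\sup_{\mathcal J}|f|\ll\frac j{\ell e^j}\sum_{\log p\in\mathcal J}|f(\log p)|+H^2\ell^2 .
\]
Multiply by $\ell$, sum over $\mathcal J$ and use \eqref{small}. We get
$\int_j^{j+1}|f(\xi)|\,d\xi\le V^2je^{-j/2}$. By the concavity of the logarithm,
\begin{equation}\label{logint}
\int_j^{j+1}\log|f(\xi)|\,d\xi\le-\frac j2+\log j+2\lambda .
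\end{equation}

Next we show that $f$ is small near the origin. Let $|a|\le2\lambda$ and
$0<|b|\le\lambda$. The functions $e^{\pm iHz}f(z)$ are bounded in the upper and
the lower half-plane respectively, so Poisson's inequality gives
\[
\log|f(a+ib)|\le H|b|+\frac{|b|}\pi\int_{\RR}\frac{\log|f(\xi)|}{(\xi-a)^2+b^2}\,d\xi .
\]
The integrand is nonpositive, and its denominator is at most $(j+4\lambda)^2$ when
$j\le|\xi|\le j+1$. By \eqref{logint}, the integral is at most
\[
2\sum_{10\lambda\le j\le U-1}\frac{-j/2+\log j+2\lambda}{(j+4\lambda)^2}
=-\log\frac U\lambda+O(1)=-\pi H-\log C_0+O(1).
\]
Thus the term $H|b|$ cancels. If $C_0$ is large enough, we obtain
$\log|f(a+ib)|\le-2|b|$. We now apply the mean value inequality for $\log|f|$ to
circles of radius $\lambda$ with real centres. It gives
\begin{equation}\label{nearzero}
|f(\xi)|\le e^{-4\lambda/\pi}\le1/V\qquad(-\lambda\le\xi\le\lambda).
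\end{equation}

Finally, extend $g$ to a function on $\RR$ which is supported in $[-H-1,H+1]$ and
has the same bound and Lipschitz constant. Fix a Schwartz function $\psi$ with
$\int\psi=1$ and with $\widehat\psi$ supported in $[-1,1]$. Let $g_\lambda$ be the
convolution of $g$ with $\lambda\psi(\lambda u)$. Then $g-g_\lambda\ll1/\lambda$
uniformly. By Fourier inversion and \eqref{nearzero},
\[
\int g_\lambda\,d\nu\ll\int_{-\lambda}^\lambda|\widehat g(\xi)f(-\xi)|\,d\xi
\ll\frac{\lambda H}V\ll\frac1\lambda .
\]
Hence $\int g\,d\nu\ll1/\lambda$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Shape}]
The hypotheses imply $e^{\pi H}\le L\le V\le y$. In particular $H\le\log V$ and
$H\le L$. Apply Theorem \ref{Main} with the numbers $z_p$ of Proposition
\ref{Approx}. Since $L^2\le V^{2/3}\ll V/\log V$, the theorem follows.
\end{proof}

\section{\textbf{Proofs of Theorem \ref{Max} and Theorem \ref{Freq}}}

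For the upper bounds we integrate $S$ against a nonnegative kernel whose Fourier
transform decays like $e^{-|\xi|/2}$. For $A\ge1$ put
\[
\kappa_A(u)=Z_A^{-1}\exp(-A\cosh\pi u),
\]
where $Z_A$ is chosen so that $\int\kappa_A=1$. We also fix a smooth function
$\phi\ge0$ with $\int\phi=1$, which is supported in $[-2,2]$ and positive on
$[-3/2,3/2]$.

\begin{lemma}\label{Kernel}
For $A\ge1$, $\xi\ge0$ and $x\ge0$, we have
\begin{gather*}
\widehat{\kappa_A}(\xi)\ll e^{2A}e^{-\xi/2}\log(\xi+3),\\
\int_{|u|>x}\kappa_A(u)\,du\ll e^{2A}\exp\Big(-\frac A2e^{\pi x}\Big),\qquad
\int_{|u|\le1/2}\kappa_A(u)\,du\ge\frac12 .
\end{gather*}
\end{lemma}

\begin{proof}
The range $|u|\le1/4$ shows that $Z_A\ge e^{-2A}/2$, and the second estimate
follows. For the first, move the line of integration to $\Im u=-b$, where
$b=1/2-1/(\xi+2)$. Since $\cos\pi b\ge2/(\xi+2)$, we get
\[
Z_A|\widehat{\kappa_A}(\xi)|\le e^{-b\xi}\int_{\RR}
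\exp\Big(-\frac{2\cosh\pi u}{\xi+2}\Big)du\ll e^{-\xi/2}\log(\xi+3).
\]
The third estimate holds because $\kappa_A(u+1/2)\le\kappa_A(u)/2$ for $u\ge0$.
\end{proof}

In the rest of this section we put
\[
k=\lfloor(\log T)^{1/5}\rfloor,\qquad X=T^{1/(135k)},\qquad I=[T,5T/2].
\]
By a theorem of Littlewood \cite[Section 9.9]{Ti}, the function
$S_1(t)=\pi^{-1}\int_{1/2}^\infty\log|\zeta(\s+it)|\,d\s$ is a primitive of $S(t)$.
Define $E(t)$ by
\begin{equation}\label{defE}
\pi S_1(t)=\Re\sum_{2\le n\le X}\frac{\Lambda(n)}{n^{1/2+it}(\log n)^2}+E(t).
\end{equation}

\begin{lemma}\label{Inoue}
We have $\int_{T/2}^{3T}|E(t)|^{2k}dt\ll T(\log T)^{-k}$.
\end{lemma}

\begin{proof}
We use Inoue \cite[Theorem 5]{In} with $m=1$ and $\s=1/2$, and take imaginary
parts. It states that, for large $T'$, any integer $k\ge1$ and
$3\le X\le T'^{1/(135k)}$,
\[
\frac1{T'}\int_{14}^{T'}|E(t)|^{2k}dt\ll
\frac{2^kk!\,(3/2+C/\log X)^k}{(\log X)^{2k}}+\frac{C^kk^{4k}}{(\log T')^{2k}} .
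\]
With $T'=3T$ and our $k$ and $X$, the right hand side is
$\ll(Ck^2/\log T)^{2k}\le(\log T)^{-k}$.
\end{proof}

The next lemma is standard. In it $J_0$ denotes the Bessel function.

\begin{lemma}\label{Moments}
Let $P(t)=\sum_{p\le X}a_pp^{-it}$ and $\Sigma=\sum_{p\le X}|a_p|^2$. For integers
$1\le r\le k$, we have
\begin{equation}\label{mom}
\int_0^{6T}|P(t)|^{2r}dt\ll T\,r!\,\Sigma^r .
\end{equation}
If $\Sigma\le k/100$, then
\begin{equation}\label{char}
\frac1{|I|}\int_Ie^{i\Re P(t)}dt=\prod_{p\le X}J_0(|a_p|)+O(e^{-k}).
\end{equation}
\end{lemma}

\begin{proof}
The Dirichlet polynomial $P^r$ has length at most $T$, and the squared moduli of
its coefficients sum to at most $r!\,\Sigma^r$. So \eqref{mom} follows from
\eqref{MVT}.

The product in \eqref{char} is the mean of $e^{i\Re P}$ in the model where the
$p^{-it}$ are independent and uniform on the unit circle. Expand the exponential
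up to degree $2k-1$. On $I$ and in the model, the remainder has mean
$\ll k!\,\Sigma^k/(2k)!\le(\Sigma/k)^k\le e^{-k}$. For $j<2k$, the power
$(\Re P)^j$ is a combination of terms $(a/b)^{it}$ with integers $a,b\le X^j$, and
the moduli of its coefficients sum to at most $(\sum|a_p|)^j\le X^j$. The terms
with $a=b$ give the moment in the model. Each other term has mean $O(X^j/T)$ on
$I$. The resulting error is $O(X^{4k}/T)=O(e^{-k})$.
\end{proof}

We now show that $S$ is almost never small in mean on a whole interval of fixed
length. This is the origin of the term $\log_4T$ in the upper bound of Theorem
\ref{Freq}.

\begin{proposition}\label{Osc}
The set of $t\in[T,9T/4]$ with $\int_0^1|S(t+u)|\,du\le L^{1/3}$ has measure
$\ll T\exp(-(\log T)^{1/20})$.
\end{proposition}

\begin{proof}
Call this set $\mathcal E$. Put $\eta=(\log T)^{-1/4}$ and
$m=\lfloor(\log T)^{1/20}\rfloor$. Let $u_j=j/(4m)$ for $0\le j<2m$, and let
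\[
D(t)=\frac\pi\eta\int_0^\eta S(t+u)\,du .
\]
Let $\mathcal E'$ be the set of $t\in I$ such that $|D(t+u_j)|\le8\pi L^{1/3}$ for
at least $m$ values of $j$. For $t\in\mathcal E$ we have
\[
\int_0^{1/(4m)}\sum_j|D(t+v+u_j)|\,dv=\int_0^{1/2}|D(t+u)|\,du\le\pi L^{1/3}.
\]
Hence, for at least half of the $v\in[0,1/(4m)]$, the sum over $j$ is at most
$8\pi mL^{1/3}$, and then $t+v\in\mathcal E'$. By Fubini's theorem,
$\meas\mathcal E\le2\meas\mathcal E'$.

Put $b(\xi)=(e^{-i\eta\xi}-1)/(\eta\xi)$. Then $|b|\le1$, and $|b(\xi)|\ge1/2$ for
$0<\xi\le1/\eta$. By \eqref{defE},
\[
D(t)=\Re\sum_{2\le n\le X}\frac{\Lambda(n)b(\log n)}{n^{1/2+it}\log n}
+\frac{E(t+\eta)-E(t)}\eta .
\]
By Lemma \ref{Inoue}, the last term is $O(1)$ outside a set of measure
$O(Te^{-k})$. By \eqref{mom}, applied with $2t$ in place of $t$ and with
$\Sigma\le1/\log T$, the same is true of the sum over $n=p^2$ with $p>\log T$. The
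other squares and the higher prime powers contribute $O(\log L)$. Write
\[
Q(t)=\Re\sum_{p\le X}\frac{b(\log p)}{p^{1/2+it}},\qquad W=30L^{1/3}.
\]
Apart from a set of measure $O(mTe^{-k})$, every $t\in\mathcal E'$ thus satisfies
\begin{equation}\label{box}
|Q(t+u_j)|\le W\qquad(j\in\mathcal A)
\end{equation}
for some set $\mathcal A$ of $m$ indices. There are at most $4^m$ such sets.

Fix $\mathcal A$. The function $x\mapsto2\int_{-1}^1(1-|\xi|)e^{i\xi x/W}d\xi$ is
nonnegative, and it is at least $1$ for $|x|\le W$. So the proportion of $t\in I$
which satisfy \eqref{box} is at most
\begin{equation}\label{fej}
2^m\int_{[-1,1]^{\mathcal A}}\bigg|\frac1{|I|}\int_I
\exp\Big(i\Re\sum_{p\le X}a_pp^{-it}\Big)dt\bigg|\,d\xi,
\end{equation}
where
\[
a_p=\frac{b(\log p)}{W\sqrt p}\sum_{j\in\mathcal A}\xi_jp^{-iu_j}.
\]
Here $\sum|a_p|^2\le m^2L\le k/100$, so \eqref{char} applies.

Let $\mathcal P$ be the set of primes with $(\log T)^{1/8}<\log p\le(\log T)^{1/4}$.
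For $|v|\le1$, the prime number theorem gives
\[
\sum_{p\in\mathcal P}\frac1{p^{1+iv}}
=\int_{(\log T)^{1/8}}^{(\log T)^{1/4}}\frac{e^{-ivx}}x\,dx+O\big((\log T)^{-1/8}\big).
\]
This is $L/8+o(1)$ for $v=0$. For $1/(4m)\le|v|\le1$ it is
$O(m(\log T)^{-1/8})=o(1/m)$. It follows that
\[
\sum_{p\in\mathcal P}|a_p|^2\gg\frac L{W^2}\sum_{j\in\mathcal A}\xi_j^2 .
\]
We have $|a_p|\le1$ for $p\in\mathcal P$. Also $|J_0(x)|\le e^{-x^2/8}$ for
$0\le x\le1$, and $|J_0(x)|\le1$ for all real $x$. Hence the product in
\eqref{char} is at most $\exp(-cL^{1/3}\sum_j\xi_j^2)$ in modulus, and \eqref{fej}
is at most $(CL^{-1/6})^m+O(4^me^{-k})$. Summing over $\mathcal A$, we obtain
$\meas\mathcal E'\ll Te^{-m}$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Freq}]
For the lower bound, apply Theorem \ref{Shape} with $V=L^3$, $H=h/2$ and $g=1$.
Then $y=L^{3C_0e^{\pi h/2}}$. This is at most $(\log T)^{1/5}=e^{L/5}$ in the stated
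range of $h$, provided that $C$ is large. For each $t$ supplied by that theorem, $S$
is positive on $[t-h/2,t+h/2]$. So the lower bound holds with $c_2=4C_0$.

For the upper bound, put
\[
A=\frac18\log L,\qquad x=\frac h2-2,\qquad U=Ae^{\pi x},\qquad
r=\lfloor e^{U/2}\rfloor .
\]
Then $e^{U/2}=L^{c_1e^{\pi h/2}}$ with $c_1=e^{-2\pi}/16$. Uniformly in our range,
$r\to\infty$ and $r\le(\log T)^{c_1}$.

Let $K$ be the convolution of $\phi$ with the restriction of $\kappa_A$ to
$[-x,x]$. It is smooth, nonnegative and supported in $[-h/2,h/2]$, and
$\int|K'|\ll1$. By Lemma \ref{Kernel}, we have $K\gg1$ on $[-1,1]$ and
\begin{equation}\label{Khat}
\widehat K(\xi)\ll\frac{e^{2A}}\xi\max\big(e^{-\xi/2},e^{-U/2}\big)
\qquad(\xi\ge\log2).
\end{equation}
Integration by parts and \eqref{defE} give
\begin{multline*}
\pi\int_{\RR}S(t+u)K(u)\,du\\
=\Im\sum_{2\le n\le X}\frac{\Lambda(n)\widehat K(\log n)}{n^{1/2+it}\log n}
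-\int_{\RR}E(t+u)K'(u)\,du .
\end{multline*}
By H\"older's inequality and Lemma \ref{Inoue}, the last integral is $O(1)$ for all
$t\in I$ outside a set of measure $O(Te^{-k})$. By \eqref{Khat}, the terms with
$n\le e^U$ and the proper prime powers contribute $O(e^{2A})$. The primes $p>e^U$
form a polynomial as in Lemma \ref{Moments} with $\Sigma\ll e^{4A-U}$. By
\eqref{mom}, its modulus exceeds $e^{2A}$ on a set of measure
$\ll T(Cre^{-U})^r\le Te^{-2r}$. Therefore
\begin{equation}\label{smallmean}
\int_{\RR}S(t+u)K(u)\,du\ll e^{2A}=L^{1/4}
\end{equation}
for all $t\in I$ outside a set of measure $O(Te^{-2r})$.

Suppose that \eqref{smallmean} holds and that $t-h/2\in\G(T,h)$. Then $S(t+u)$ keeps
its sign on the support of $K$, and so $\int_0^1|S(t+u)|\,du\ll L^{1/4}$. By
Proposition \ref{Osc}, such $t$ form a set of measure $O(Te^{-2r})$. Altogether
$\meas\G(T,h)\ll Te^{-2r}$, and for large $T$ this gives
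$\meas\G(T,h)\le T\exp(-e^{U/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Max}]
Inequality \eqref{MaxL} follows from the lower bound of Theorem \ref{Freq}.

Now assume the Riemann Hypothesis. Let $B\ge2$ be a constant to be chosen, and put
\[
\e=\frac1{\log L},\qquad\rho=1-\e,\qquad H=2B+\frac{\log(4L)}{\pi\rho}.
\]
Then $H=\pi^{-1}\log_3T+2B+O(1)$. Let $K$ be the convolution of
$\rho\kappa_1(\rho u)$ with $B^{-1}\phi(u/B)$. By Lemma \ref{Kernel}, we have
$K\gg1/B$ on $[-B,B]$, and
\begin{equation}\label{K2}
\widehat K(\xi)\ll\frac{e^{-\xi/2}}{B^2\xi}\quad(\xi\ge\log2),\qquad
\int_{|u|>H}K(u)\,du\ll\frac1{(\log T)^2}.
\end{equation}
The function $K$ is entire. For $|b|\le1/2+\e/4$ we have $\cos(\pi\rho b)\ge\e/2$,
and hence
\[
K(u+ib)\ll\exp\Big(-\frac\e4e^{\pi\rho(|u|-2B)}\Big).
\]

Let $T\le t\le3T$. Apply Cauchy's theorem to $\log\zeta(1/2+i(t+u))K(u)$ on the
rectangle $|\Re u|\le T/2$, $-1/2-\e/4\le\Im u\le0$. This function is holomorphic in
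the interior, and its singularities on the boundary are logarithmic. The short
sides contribute $O(1/T)$, by the decay of $K$ and the standard bound
$\int_{1/2}^2|\log\zeta(\s+i\tau)|\,d\s\ll\log\tau$. On the lower side we integrate
the Dirichlet series of $\log\zeta$ term by term. Taking imaginary parts, we obtain
Selberg's convolution formula (cf.\ \cite{Ts2})
\[
\pi\int_{-T/2}^{T/2}S(t+u)K(u)\,du
=\Im\sum_{n\ge2}\frac{\Lambda(n)\widehat K(\log n)}{n^{1/2+it}\log n}+O(1/T).
\]
By \eqref{K2} and $S(\tau)\ll\log\tau$, it follows that
\begin{equation}\label{RHsmall}
\int_{-H}^HS(t+u)K(u)\,du\ll\frac1{B^2}+\frac1{\log T}.
\end{equation}

On the other hand, \eqref{RvM} shows that $|S(\tau)|$ is at least the distance from
$\theta(\tau)/\pi$ to the nearest integer. Since
$\theta'(\tau)\sim\frac12\log\tau$, we get $\int_{-B}^B|S(t+u)|\,du\gg B$. If $S$
kept its sign on $[t-H,t+H]$, the left hand side of \eqref{RHsmall} would therefore
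be $\gg1$ in modulus, with a constant independent of $B$. This is impossible when
$B$ is a sufficiently large absolute constant. Hence $G(T)\le2H$, which proves
\eqref{MaxU}.
\end{proof}

\end{document}
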